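# Uniqueness and the condensation transition for ground states of fast diffusion with nonlocal attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free energy on $\mathbb R^N$ with fast diffusion exponent $q$ and attraction $|x|^\lambda$. We prove that its minimizer is unique up to translation whenever the energy is bounded below. Equivalently, the relaxed reverse Hardy–Littlewood–Sobolev inequality has a unique optimizer up to symmetries. We prove that a Dirac mass forms through at most one transition in $q$, that this transition is continuous, and that it occurs in every dimension $N\ge3$. We locate it asymptotically for large $\lambda$ and for large $N$. The same threshold governs strongly coupled ground states on every Cartan–Hadamard manifold with curvature bounded below.

## 1. Introduction

Let $N\ge1$, $\lambda>0$ and $0<q<1$. For a probability measure $\mu$ on $\mathbb R^N$ with absolutely continuous part $\rho\,dx$, set

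$$\mathcal F[\mu]=-\frac1{1-q}\int\rho^q\,dx+\frac{1}{2\lambda}I[\mu],\qquad I[\mu]=\iint|x-y|^\lambda\,d\mu(x)\,d\mu(y),$$

with $\mathcal F=+\infty$ if $I=\infty$. Carrillo, Fetecau and Park [1] proved existence of minimizers for the analogous energy on Cartan–Hadamard manifolds. They left aside whether minimizers contain a Dirac mass, noting that this is open even in Euclidean space.

### Previous results

Carrillo, Delgadino, Dolbeault, Frank and Hoffmann [2] showed that $\mathcal F$ is bounded below exactly when

$$q>q_0:=\frac N{N+\lambda}.$$

In that range minimizers exist, and after a translation they have the form $\rho\,dx+M\delta_0$. We say that *condensation* occurs if $M>0$. The two basic questions, stated in [2, 3], are whether the minimizer is unique and when it condenses. To my knowledge, the best available answers are the following.

- Uniqueness holds for $2\le\lambda\le4$, using the convexity found by Lopes [8]. It also holds if $\lambda\ge1$ and $q\ge1-1/N$. For both statements see [2, Theorem 3]. The conformal case $q=2N/(2N+\lambda)$ is solved explicitly [5, 6, 7].
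- There is no condensation if $N\le2$, if $\lambda\le 2N/(N-2)$, or if $q\ge\min\{1-2/N,\,2N/(2N+\lambda)\}$. The same holds in a slightly larger, less explicit region [2].
- Condensation was proved only for $\lambda=4$ and $N\ge6$, where Carrillo, Delgadino, Frank and Lewin [3] computed the minimizer. Based on numerics, they conjectured that the set of condensing $q$ is an interval starting at $q_0$, and that condensation occurs in all dimensions $N\ge3$.
- On the sphere with the quadratic chordal potential, condensation was characterized by Fetecau and Park [4].

### New results

**Theorem 1 (uniqueness).** For all $N\ge1$, $\lambda>0$ and $q\in(q_0,1)$, the minimizer of $\mathcal F$ is unique up to translation.

Write $\mu_q=\rho_q\,dx+M(q)\delta_0$ for the radial minimizer.

**Theorem 2 (phase diagram).** Let $N\ge3$ and $\lambda>2$. There is $q_c=q_c(N,\lambda)\in[q_0,1)$ with the following properties.

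1. If $q>q_c$, then $M(q)=0$ and $\rho_q$ is bounded.
2. If $q_0<q<q_c$, then $M(q)>0$.
3. $M$ is continuous on $(q_0,1)$ and strictly decreasing on $(q_0,q_c]$.
4. If $q_0<q\le q_c$, then $\rho_q(x)\sim c|x|^{-2/(1-q)}$ as $x\to0$, for some $c>0$.

Throughout the paper we use

$$p=\frac1{1-q},\qquad \alpha=2-\frac{\lambda(p-1)}N,\qquad \beta=(1-\alpha)N=\lambda(p-1)-N.$$

The parameter $\alpha$ decreases with $q$. The conditions $q>q_0$, $\alpha<1$ and $\beta>0$ are equivalent.

By [2], minimizing $\mathcal F$ is equivalent to optimizing the reverse Hardy–Littlewood–Sobolev inequality

$$I[\rho]\ge \mathcal C_{N,\lambda,q}\,\|\rho\|_1^{\alpha}\,\|\rho\|_q^{2-\alpha},$$

relaxed to allow an atom. Its optimizer is therefore unique up to translation, dilation and multiplication. For $N\ge3$, $\lambda>2$ and $q>q_0$, the sharp constant is attained by a function exactly when $q\ge q_c$.

Let $\alpha_c(N,\lambda)$ be the value of $\alpha$ at $q_c$. Condensation occurs exactly when $\alpha_c<\alpha<1$.

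**Theorem 3 (location of the transition).**

(a) One has $\alpha_c<1$ for $(N,\lambda)=(3,10)$, $(4,6)$ and $(5,6)$.

(b) Let $N\ge3$ and $\lambda\ge8N$. With constants depending only on $N$,

$$\alpha_c\asymp\lambda^{-N/2},\qquad\text{and}\qquad 1-M\asymp\min\{1,\alpha^{-2}\lambda^{-N}\}\quad\text{for }0<\alpha\le\tfrac12 .$$

(c) Fix $\lambda>2$. Then $\alpha_c\to2^{1-\lambda/2}$ as $N\to\infty$. For fixed $\alpha\in(2^{1-\lambda/2},1)$,

$$1-M\to\frac{1-\alpha}{\alpha\,(2^{\lambda/2-1}-1)} .$$

Together with [2], this shows that a dimension $N$ admits condensation if and only if $N\ge3$. Likewise, an exponent $\lambda$ admits condensation if and only if $\lambda>2$. The exponents in (a) are the smallest even ones at which condensation was observed numerically in [3] in those dimensions.

Now let $X$ be an $N$-dimensional Cartan–Hadamard manifold with sectional curvatures in $[-1,0]$, and fix $o\in X$. For $\kappa>0$ consider

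$$E_\kappa[\mu]=-\frac1{1-q}\int_X\rho^q\,d\mathrm{vol}+\frac\kappa{2\lambda}\iint\sinh^\lambda d(x,y)\,d\mu(x)\,d\mu(y)$$

on probability measures with finite first moment and $\int\log_ox\,d\mu=0$. Let $\lambda>2$ and $q>q_0$. Then $\lambda>(N-1)(1-q)/q$, so minimizers exist by [1, Theorem 5.1].

**Theorem 4 (manifolds).** Let $N\ge3$, $\lambda>2$ and $q\in(q_0,1)$. Let $\mu^\kappa$ be any minimizer of $E_\kappa$, and put $\varepsilon=\kappa^{-1/(\lambda-N(1-q))}$. For large $\kappa$, the singular part of $\mu^\kappa$ is a single atom, of mass $M_\kappa\ge0$. As $\kappa\to\infty$,

$$(\varepsilon^{-1}\log_o)_\#\mu^\kappa\rightharpoonup\mu_q,\qquad M_\kappa\to M(q).$$

If $q<q_c$, every minimizer has an atom for large $\kappa$. If $q>q_c$, every minimizer is a bounded density for large $\kappa$.

I do not address the monotonicity of the threshold in $N$ and $\lambda$, which is also discussed in [3].

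### Method

For $\lambda>2$, we subtract from the radial kernel its value at the origin. The result is strictly log-convex in the logarithm of the radius. Consequently the Euler–Lagrange equation preserves the order of logarithmic derivatives, and we can compare solutions by dilating one of them until first contact. This works in the presence of atoms and for two different values of $q$.

The argument combines the sliding method [9] with the likelihood-ratio order from total positivity [10]. Lu [11] recently used total positivity and comparison across scales, through a spectral argument, for the classical Hardy–Littlewood–Sobolev inequality. For $\lambda<2$ we use convexity along a nonlinear interpolation, in the spirit of [12, 13].

## 2. Preliminaries

We identify radial functions with functions of $r=|x|$, and write

$$D=r\frac d{dr},\qquad m_j(\sigma)=\int|y|^j\sigma(y)\,dy .$$

### The Euler–Lagrange equation

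We use the following facts from [2], summarized also in [3, Section 1]. After a translation, every minimizer is $\mu=\rho\,dx+M\delta_0$. Here $\rho>0$ is radial and nonincreasing, and $\int\rho^q$ and $m_\lambda(\rho)$ are finite. (This applies to every minimizer by strict rearrangement: replace $\rho$ by its symmetric decreasing rearrangement and move all singular mass to the origin.) With $U=|\cdot|^\lambda*\mu$, there is a constant $\Lambda$ such that

$$\lambda(p-1)\rho^{q-1}=V:=U-\Lambda,\qquad L:=V(0)\ge0,\qquad LM=0. \tag{1}$$

The dilate of $\mu$ by a factor $\tau$ has energy

$$-p\,\tau^{N/p}\int\rho^q+\frac{\tau^\lambda}{2\lambda}I .$$

Since $N/p<\lambda$, this function of $\tau$ has exactly one critical point. Hence *two minimizers that are dilates of each other coincide*, and $N\int\rho^q=I/2$. Integrating (1) against $\mu$ gives $I-\Lambda=\lambda(p-1)\int\rho^q$. Therefore

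$$\Lambda=\frac\alpha2I,\qquad L=m_\lambda(\rho)-\frac\alpha2I,\qquad \int V\rho=I-\Lambda . \tag{2}$$

These identities also hold for dilates of $\mu$, with $V$ replaced by $\tau^\lambda V(\cdot/\tau)$.

### The radial kernel

Let $N\ge2$ and fix a unit vector $e$. Let $F_\gamma(t)$ be the mean of $|t\theta-e|^\gamma$ over $\theta\in\mathbb S^{N-1}$, and put $F=F_\lambda$. The mean of $|x-y|^\lambda$ over $|x|=r$, with $|y|=s$, is $s^\lambda F(r/s)$. Also $F(t)=t^\lambda F(1/t)$. The divergence theorem gives

$$F'(t)=\frac{\lambda(\lambda+N-2)}{|\mathbb S^{N-1}|\,t^{N-1}}\int_{B_t}|x-e|^{\lambda-2}\,dx. \tag{3}$$

**Lemma 5.** The function $k(u,v)=vF((u/v)^{1/\lambda})$ is convex on $(0,\infty)^2$ if $\lambda\le2$, and concave if $\lambda\ge2$.

*Proof.* By (3), $t^{1-\lambda}F'(t)$ is a positive constant times $\int_{B_1}|x-e/t|^{\lambda-2}dx$. The volume $|B_1\cap B_R(y)|$ is nonincreasing in $|y|$. By the layer-cake formula, the integral is thus nondecreasing in $t$ for $\lambda\le2$ and nonincreasing for $\lambda\ge2$. So $z\mapsto F(z^{1/\lambda})$ is convex or concave, respectively, and so is its perspective $k$. ∎

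**Lemma 6.** Let $\lambda>2$, $G=F-1$ and $g=DG/G$. Then $g$ increases strictly from $2$ to $\lambda$ on $(0,\infty)$. With $c_1=\lambda(\lambda+N-2)/(2N)$ and some $c_2>0$,

$$\begin{aligned}
G&\sim c_1t^2, & DG-2G&\sim2c_2t^4 &&(t\to0),\\
G&\sim t^\lambda, & \lambda G-DG&\sim2c_1t^{\lambda-2} &&(t\to\infty).
\end{aligned} \tag{4}$$

In particular, $G(t)\ge\max\{c_1t^2,t^\lambda\}$.

*Proof.* We first show that $x\mapsto F_\gamma(e^x)$ is log-convex for $\gamma>0$. We follow the classical proof of Hardy's convexity theorem.

Let $\Pi$ be a two-plane through $0$, and let $e'$ be the projection of $e$ onto it. For $z\in\Pi$ we have $|z-e|^2=|z-e'|^2+|e-e'|^2$, whose logarithm is subharmonic on $\Pi$. So $|z|^a|z-e|^\gamma$ is subharmonic on $\Pi\setminus\{0\}$ for every real $a$. Its circular means are therefore convex in the logarithm of the radius. Averaging over $\Pi$, we find that $e^{ax}F_\gamma(e^x)$ is convex for every $a$. This is equivalent to log-convexity.

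On $|t|<1$ the function $F_\gamma$ is even and analytic, with

$$F_\gamma(t)=1+\frac{\gamma(\gamma+N-2)}{2N}t^2+O(t^4).$$

Hence the log-convexity is strict near $x=-\infty$. Integrating (3) gives

$$G(t)=\lambda(\lambda+N-2)\,t^2\int_0^1\!\!\int_0^1F_{\lambda-2}(abt)\,a^{N-1}b\,da\,db .$$

By Hölder's inequality, $G(e^x)$ is log-convex. It is strictly so because $ab$ takes arbitrarily small values. Thus $g$ is strictly increasing.

The same formula gives $G=c_1t^2+c_2t^4+O(t^6)$ with $c_2>0$. The behaviour at infinity follows from $G(t)=t^\lambda F(1/t)-1$. This proves (4) and the limits of $g$. Finally, $G/t^2$ increases and $G/t^\lambda$ decreases, which gives the last claim. ∎

## 3. Uniqueness for $\lambda<2$

In this range $M=0$ by [2]. By (1), the density of a radial minimizer is positive and continuous away from the origin. Let $\rho_0,\rho_1$ be two radial minimizers.

**The case $N\ge2$.** For such a density, let $R(m)$ be the radius of the centred ball of mass $m\in(0,1)$, and put $u=R^\lambda$. Then $u$ is a $C^1$ diffeomorphism from $(0,1)$ onto $(0,\infty)$. Since $|\mathbb S^{N-1}|\rho(R)R^{N-1}R'=1$,

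$$\int\rho^q=\Big(\frac{|\mathbb S^{N-1}|}\lambda\Big)^{1-q}\int_0^1u^a(u')^{1-q}\,dm,\qquad I=\int_0^1\!\!\int_0^1k(u(m),u(m'))\,dm\,dm',$$

where $a=(N/\lambda-1)(1-q)>0$.

We have $a+(1-q)=N(1-q)/\lambda<1$, so $(u,v)\mapsto u^av^{1-q}$ is strictly concave. By Lemma 5, $\mathcal F$ is strictly convex as a functional of $u$. The function $(u_0+u_1)/2$ again defines a radial probability density. Hence $u_0=u_1$.

**The case $N=1$.** The range $\lambda\ge1$ is covered by [2, Theorem 3], so let $\lambda<1$. Let $T:(0,1)\to\mathbb R$ be the quantile function of $\rho$, and put $z=(T')^\lambda$. Then

$$\int\rho^q=\int_0^1z^{(1-q)/\lambda}\,dm,\qquad I=2\iint_{m<m'}\|z\|_{L^{1/\lambda}(m,m')}\,dm\,dm' .$$

The first expression is strictly concave in $z$ because $1-q<\lambda$. The second is convex by Minkowski's inequality. The function $(z_0+z_1)/2$ again defines a probability density, normalized by $T(1/2)=0$. Hence $z_0=z_1$ and $\rho_0=\rho_1$. ∎

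## 4. A comparison principle for $\lambda>2$

In this section $N\ge2$ and $\lambda>2$.

### Profiles and states

A *profile* is a positive continuous radial function $\sigma$ on $\mathbb R^N\setminus\{0\}$ with $m_0(\sigma)+m_\lambda(\sigma)<\infty$. Define

$$Z_\sigma(r)=\int|y|^\lambda G(r/|y|)\,\sigma(y)\,dy,\qquad z_\sigma=\frac{DZ_\sigma}{Z_\sigma}\in(2,\lambda).$$

Write $\sigma_1\prec\sigma_2$ if $\sigma_1/\sigma_2$ is nonincreasing and nonconstant.

**Lemma 7.** If $\sigma_1\prec\sigma_2$, then for $r>0$ and $0\le i<j\le\lambda$,

$$z_{\sigma_1}>z_{\sigma_2},\qquad \frac{Z_{\sigma_1}}{m_0(\sigma_1)}<\frac{Z_{\sigma_2}}{m_0(\sigma_2)},\qquad \frac{m_j(\sigma_1)}{m_i(\sigma_1)}<\frac{m_j(\sigma_2)}{m_i(\sigma_2)} .$$

*Proof.* Let $h>0$ be a radial weight and let $\phi$ be strictly increasing in $s=|y|$. Put $\ell=\sigma_1/\sigma_2$. The product $(\phi(s)-\phi(s'))(\ell(s)-\ell(s'))$ is nonpositive, and negative on a set of positive measure. Integrating it against $h\sigma_2\otimes h\sigma_2$ gives

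$$\frac{\int\phi h\sigma_1}{\int h\sigma_1}<\frac{\int\phi h\sigma_2}{\int h\sigma_2}.$$

The three claims follow by taking $(\phi,h)$ equal to

$$\big(-g(r/s),\ s^\lambda G(r/s)\big),\qquad \big(s^\lambda G(r/s),\ 1\big),\qquad \big(s^{j-i},\ s^i\big).$$

The first two functions $\phi$ are strictly increasing by Lemma 6. ∎

A *state with exponent* $p>1+N/\lambda$ is a probability measure $\rho\,dx+M\delta_0$, where $\rho$ is a profile and

$$\rho=AV^{-p},\qquad V=L+Mr^\lambda+Z_\rho,\qquad A>0,\quad L,M\ge0,\quad LM=0 .$$

By (1), radial minimizers are states. Dilates of states are states. For a state, put

$$w=DV/V,\qquad\text{so that}\qquad -D\log\rho=pw .$$

By (4), there is a constant $C$ such that

$$G\le C(t^2+t^\lambda),\qquad 0<\lambda G-DG\le C(1+t^{\lambda-2}),\qquad 0<DG-2G\le C(t^4+t^\lambda).$$

Dominated convergence then gives the following asymptotics, where $m_j=m_j(\rho)$. As $r\to\infty$,

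$$V\sim r^\lambda,\qquad \lambda-w\sim2c_1m_2\,r^{-2}. \tag{5}$$

As $r\to0$, we have $Z_\rho\sim c_1m_{\lambda-2}r^2$ and $z_\rho\to2$. There are two cases.

**Case $L>0$.** Then $M=0$, $0<w<\lambda$, and

$$w=z_\rho\,(1-L/V),\qquad w\sim\frac{2c_1m_{\lambda-2}}L\,r^2\quad(r\to0). \tag{6}$$

**Case $L=0$.** Then $2<w<\lambda$, $w(0+)=2$, and $\rho\sim cr^{-2p}$ at the origin. Since $\rho$ is integrable, $2p<N$. Moreover

$$\lambda-w=(\lambda-z_\rho)\frac{Z_\rho}{Z_\rho+Mr^\lambda}. \tag{7}$$

If in addition $\lambda>4$, then

$$w-2\sim\frac{2c_2m_{\lambda-4}}{c_1m_{\lambda-2}}\,r^2\quad(r\to0). \tag{8}$$

### Sliding

**Lemma 8.** Let $f_1,f_2$ be continuous on $(0,\infty)$, with finite limits at both ends and $f_i(0)<f_i(r)<f_i(\infty)$ for all $r$. Assume $f_1(0)<f_2(\infty)$, and assume the following.

- Either $f_1(0)>f_2(0)$, or these values agree and $f_i(r)-f_i(0)\sim a_ir^2$ at $0$, with $a_i>0$.
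- Either $f_1(\infty)>f_2(\infty)$, or these values agree and $f_i(\infty)-f_i(r)\sim b_ir^{-2}$ at $\infty$, with $b_i>0$.

Then, after replacing $f_1$ by $f_1(\cdot/\tau)$ for a suitable $\tau>0$, we have $f_1\ge f_2$, and at least one of three contacts occurs:

- *interior contact:* $f_1(r)=f_2(r)$ for some $r$;
- *contact at $0$:* $f_1(0)=f_2(0)$ and $a_1=a_2$;
- *contact at $\infty$:* $f_1(\infty)=f_2(\infty)$ and $b_1=b_2$.

*Proof.* Let $S$ be the set of $\tau>0$ with $f_1(\cdot/\tau)\ge f_2$. It is closed in $(0,\infty)$. It is bounded because $f_1(0)<f_2(\infty)$. We show that it contains all small $\tau$.

First we find $\delta>0$ such that the inequality holds on $(0,\delta]$ for small $\tau$. This is clear if $f_1(0)>f_2(0)$. Otherwise $f_1-f_1(0)\ge c\min\{r^2,1\}$ and $f_2-f_2(0)\le Cr^2$, and we take $\tau\le\delta=\sqrt{c/C}$.

On $[\delta,\infty)$ the inequality is clear for small $\tau$ if $f_1(\infty)>f_2(\infty)$. Otherwise it follows from $f_1(\infty)-f_1(r/\tau)\le C\tau^2r^{-2}$ and $f_2(\infty)-f_2(r)\ge cr^{-2}$.

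Take $\tau=\max S$. If there were no contact at either end, the inequality would persist on fixed neighbourhoods of $0$ and $\infty$ for all nearby values of $\tau$. If there were also no interior contact, it would persist on the remaining compact interval. This contradicts maximality. ∎

**Proposition 9 (comparison).** Consider two states, indexed by $i=1,2$.

(i) If $p_1=p_2$ and $L_1,L_2>0$, the states are dilates of each other.

(ii) Suppose $p_1\ge p_2$, $L_1=0$ and $M_1\ge M_2$. If $p_1=p_2$ and $L_2=0$, assume also $\lambda>4$. Then $p_1=p_2$ and the states are dilates of each other.

*Proof.* (i) By (6), we may dilate the first state so that $w_1/w_2\to1$ at $0$. Apply Lemma 8 to $w_1,w_2$. Mark the first state, dilated by the resulting $\tau$, with a tilde. Then $\tilde w_1\ge w_2$. We claim that $\tau=1$.

This is clear if $\tilde w_1\equiv w_2$. Otherwise $\tilde\rho_1\prec\rho_2$. Integrating $\tilde w_1\ge w_2$ against $dr/r$ from $0$ gives $\tilde V_1/\tilde L_1\ge V_2/L_2$. By (6) and Lemma 7, $\tilde w_1>w_2$ everywhere, so there is no interior contact. Both densities have mass one, so Lemma 7 gives $m_2(\tilde\rho_1)<m_2(\rho_2)$. By (5), there is no contact at $\infty$. The contact is therefore at $0$, which forces $\tau=1$.

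Thus $w_1\ge w_2$. Exchanging the two states gives $w_1=w_2$, and hence $\rho_1=\rho_2$.

(ii) Put $f_i=p_iw_i$. We have $f_1(0)=2p_1<N<\lambda p_2=f_2(\infty)$. The limits at $0$ agree only if $p_1=p_2$ and $L_2=0$, and then (8) applies. The limits at $\infty$ agree only if $p_1=p_2$, and then (5) applies. So Lemma 8 is available. After dilating the first state, $f_1\ge f_2$ with a contact.

Suppose $f_1\not\equiv f_2$. Then $\rho_1\prec\rho_2$. Since $m_0(\rho_1)=1-M_1\le m_0(\rho_2)$, Lemma 7 gives

$$z_{\rho_1}>z_{\rho_2},\qquad Z_{\rho_1}<Z_{\rho_2},\qquad m_2(\rho_1)<m_2(\rho_2).$$

Using (7) and $M_1\ge M_2$, we obtain

$$\lambda-w_1=(\lambda-z_{\rho_1})\frac{Z_{\rho_1}}{Z_{\rho_1}+M_1r^\lambda}<(\lambda-z_{\rho_2})\frac{Z_{\rho_2}}{Z_{\rho_2}+M_2r^\lambda}\le\lambda-w_2 .$$

The last step is (7) if $L_2=0$. If $L_2>0$, it follows from $M_2=0$ and (6). So there is no interior contact.

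By (5) and the inequality for $m_2$, there is no contact at $\infty$. If the limits at $0$ agree, Lemma 7 shows that $m_{\lambda-4}/m_{\lambda-2}$ is strictly larger for $\rho_1$. By (8), there is no contact at $0$ either. This is a contradiction.

Hence $f_1\equiv f_2$, so $\rho_1/\rho_2$ is constant. By (5), $p_1=p_2$ and $m_2(\rho_1)=m_2(\rho_2)$. Therefore $\rho_1=\rho_2$, and so $M_1=M_2$. ∎

**Proof of Theorem 1.** Section 3 covers $\lambda<2$. The range $2\le\lambda\le4$ and the case $N=1$, $\lambda\ge1$ are in [2, Theorem 3].

Let $N\ge2$ and $\lambda>4$, and take two radial minimizers. If both have $L>0$, apply Proposition 9(i). Otherwise, since $LM=0$, we can label them so that $L_1=0$ and $M_1\ge M_2$, and apply (ii). In both cases they are dilates of each other, so they coincide. ∎

## 5. Stability and the proofs of Theorems 2 and 4

Let $N\ge3$ and $\lambda>2$. We prove continuity in $q$ and the strong-coupling limit by one argument.

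Identify $X$ with $\mathbb R^N$ through $x\mapsto\exp_o(\varepsilon x)$, and divide lengths by $\varepsilon$. This gives a metric $\mathsf g_\varepsilon$ of nonpositive curvature, with distance $d_\varepsilon$ and volume $J_\varepsilon\,dx$. As $\varepsilon\to0$, it converges smoothly on compact sets to the Euclidean metric. Put

$$s_\varepsilon(t)=\frac{\sinh\varepsilon t}{\varepsilon},\qquad W_\varepsilon(x,y)=s_\varepsilon(d_\varepsilon(x,y))^\lambda,\qquad H_\varepsilon(x)=s_\varepsilon(|x|)^\lambda .$$

With $\varepsilon$ as in Theorem 4, $\varepsilon^{-N(1-q)}E_\kappa$ becomes

$$\mathcal F_{q,\varepsilon}[\mu]=-p\int\rho^qJ_\varepsilon\,dx+\frac1{2\lambda}\iint W_\varepsilon\,d\mu\,d\mu,\qquad \mu=\rho J_\varepsilon\,dx+\mu^s .$$

The constraint says that $\mu$ is *centred*, meaning $\int x\,d\mu=0$. We let $\varepsilon=0$ denote the Euclidean problem.

The standard comparison theorems (see [1, Section 2.2]) give

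$$|x-y|\le d_\varepsilon(x,y)\le|x|+|y|,\qquad 1\le J_\varepsilon\le\big(s_\varepsilon(|x|)/|x|\big)^{N-1}.$$

Also $s_\varepsilon(a+b)\le s_\varepsilon(a)+s_\varepsilon(b)+2\varepsilon s_\varepsilon(a)s_\varepsilon(b)$. Hence, for $\varepsilon\le1$,

$$H_\varepsilon(x-y)\le W_\varepsilon(x,y)\le C\big(1+H_\varepsilon(x)\big)\big(1+H_\varepsilon(y)\big),\qquad H_\varepsilon^{1-p}J_\varepsilon\le|x|^{-N-\beta}. \tag{9}$$

Write $V_q$ and $L(q)$ for the quantities in (1) associated with $\mu_q$.

**Proposition 10.** Let $q_k\to q\in(q_0,1)$ and $0\le\varepsilon_k\to0$. Let $\mu_k$ minimize $\mathcal F_k=\mathcal F_{q_k,\varepsilon_k}$ among centred probability measures. Then:

- $\mu_k\rightharpoonup\mu_q$, and $V_k:=\lambda(p_k-1)\rho_k^{q_k-1}\to V_q$ locally uniformly.
- For large $k$, the singular part is $\mu_k^s=M_k\delta_{x_k}$, and $M_k\to M(q)$.
- If $L(q)>0$, then for large $k$ we have $M_k=0$ and $\rho_k$ is bounded.

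*Proof.* Constants are independent of large $k$. We drop the index $k$ in Steps 1 and 2.

*Step 1: energy bounds.* Put $U(x)=\int W(x,y)\,d\mu(y)$ and $I=\int U\,d\mu$. Since $H$ is convex and $\mu$ is centred, (9) and Jensen's inequality give $U\ge H$. Thus $\int H\,d\mu\le I$. For a Borel set $E$, Hölder's inequality and (9) give

$$\int_E\rho^qJ\le\min\Big\{\Big(\int_EJ\Big)^{1-q},\ I^q\Big(\int_E|x|^{-N-\beta}\Big)^{1-q}\Big\}. \tag{10}$$

In particular $\int\rho^qJ\le C(1+I^q)$. Comparison with $\delta_0$, which has energy zero, now gives $I\le C$. By (9), $U$ is continuous and $U\le C(1+H)$.

*Step 2: the Euler–Lagrange equation.* On nonzero nonnegative measures $\nu=\sigma J\,dx+\nu^s$ with $\int(1+H)\,d\nu<\infty$, consider the convex functional

$$\mathcal G[\nu]=-\lambda p\int\sigma^qJ+\int U\,d\nu .$$

Compare $\mu$ with $(1-t)\mu+t\nu$, use convexity of the entropy term, and let $t\downarrow0$. This shows that $\mu$ minimizes $\mathcal G$ among centred probability measures.

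The infimum of $\mathcal G$ at prescribed mass and first moment is a convex function on $(0,\infty)\times\mathbb R^N$. It never equals $+\infty$, and it is finite at the interior point $(1,0)$. So it has a subgradient $(\Lambda,\xi)$ there. Consequently $\mu$ minimizes

$$-\lambda p\int\sigma^qJ+\int V\,d\nu,\qquad V:=U-\Lambda-\xi\cdot x,$$

with no constraint on mass or first moment. Adding atoms, reducing the singular part, and varying the density pointwise give, respectively,

$$V\ge0,\qquad V=0\ \ \mu^s\text{-a.e.},\qquad V=\lambda(p-1)\rho^{q-1}\ \text{ a.e.}$$

Integrating against $\mu$ gives $I-\Lambda=\lambda(p-1)\int\rho^qJ$, so $|\Lambda|\le C$. Then $V\ge0$ on the unit ball gives $|\xi|\le C$. Since $U\ge H\ge|x|^\lambda$, there is a fixed $R$ such that $V\ge H/2$ for $|x|\ge R$. Thus $\mu^s$ is carried by $B_R$, and

$$H\rho J\le C|x|^{-N-\beta}\qquad(|x|\ge R). \tag{11}$$

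*Step 3: the limit.* Along a subsequence, $\mu_k\rightharpoonup\mu_\infty$ and $(\Lambda_k,\xi_k)\to(\Lambda_\infty,\xi_\infty)$. By (9) and (11), $\mu_\infty$ is a centred probability measure, the interaction energies converge to $I[\mu_\infty]$, and

$$V_k\to V_\infty:=|\cdot|^\lambda*\mu_\infty-\Lambda_\infty-\xi_\infty\cdot x\quad\text{locally uniformly.}$$

The function $V_\infty\ge0$ is strictly convex, so it vanishes at no more than one point. On compact sets avoiding that point, $\mu_k$ eventually has no singular part and $\rho_k$ converges uniformly. Its limit is therefore the density of $\mu_\infty$. By (10), the entropy terms converge as well.

For every compactly supported centred probability measure $\nu$, it follows that

$$\mathcal F[\mu_\infty]=\lim\mathcal F_k[\mu_k]\le\lim\mathcal F_k[\nu]=\mathcal F[\nu].$$

Taking for $\nu$ the normalized restrictions of $\mu_q$ to large balls shows that $\mu_\infty$ is a minimizer. By Theorem 1, $\mu_\infty=\mu_q$ and $V_\infty=V_q$. Hence the whole sequence converges.

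*Step 4: the atom.* The function $h=s_\varepsilon^\lambda$ satisfies $\min\{h''(t),h'(t)/t\}\ge\lambda t^{\lambda-2}$. Hessian comparison in nonpositive curvature therefore gives

$$\operatorname{Hess}_xW_\varepsilon(x,y)\ge\lambda|x-y|^{\lambda-2}\,\mathsf g_\varepsilon .$$

Since $\mu_q$ is not a point mass, $\int|x-y|^{\lambda-2}d\mu_k(y)\ge c>0$ on $\overline B_R$ for large $k$. The Riemannian Hessian of $\xi_k\cdot x$ tends to zero uniformly there. Thus $V_k$ is uniformly strongly convex along geodesics in the geodesically convex set $\overline B_R$. If $x_k$ is its minimum point on this set, then

$$V_k(x)\ge c|x-x_k|^2\qquad(x\in\overline B_R).$$

In particular, $\mu_k^s=M_k\delta_{x_k}$.

If $L(q)>0$, then $\inf V_k>0$ for large $k$. So $M_k=0=M(q)$ and $\rho_k$ is bounded.

If $L(q)=0$, then $2p<N$. The bound $\rho_k\le C|x-x_k|^{-2p_k}$ makes the densities uniformly integrable on $B_R$. Together with (11), this gives $\int\rho_kJ_{\varepsilon_k}\to\int\rho_q$. That is, $M_k\to M(q)$. ∎

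**Proof of Theorem 2.** Proposition 10 with $\varepsilon_k=0$ shows that $L$ and $M$ are continuous in $q$. Proposition 9(ii) with $p_1>p_2$ shows that

$$L(q_1)=0\ \text{ and }\ q_0<q_2<q_1\quad\Longrightarrow\quad M(q_2)>M(q_1). \tag{12}$$

Define

$$q_c=\sup\big(\{q_0\}\cup\{q:L(q)=0\}\big).$$

Since $L=0$ forces $2p<N$, we have $q_c<1$. For $q>q_c$ we have $L>0$, so $M=0$ and $\rho_q$ is bounded. For $q_0<q<q_c$, (12) gives $M(q)>0$, and hence $L(q)=0$. If $q_c>q_0$, continuity gives $L(q_c)=M(q_c)=0$.

Strict monotonicity now follows from (12). The behaviour at the origin when $L=0$ was established in Section 4. ∎

**Proof of Theorem 4.** Apply Proposition 10 with $q_k=q$ to an arbitrary sequence of minimizers with $\kappa_k\to\infty$, and use Theorem 2. ∎

## 6. Proof of Theorem 3

### (a) Explicit barriers

**Lemma 11.** Let $1+N/\lambda<p<N/2$ and $2p+2b>\lambda p$. Put $\sigma=r^{-2p}(1+r^2)^{-b}$. If $-D\log\sigma\ge pz_\sigma$ on $(0,\infty)$, then every state with exponent $p$ has $L=0$.

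*Proof.* The assumptions make $\sigma$ a profile. Suppose that a state has $L>0$. Apply Lemma 8 to

$$f_1=-D\log\sigma=2p+\frac{2br^2}{1+r^2},\qquad f_2=pw .$$

The limits are strictly ordered at both ends, so the contact must be interior. After the dilation, $\sigma\prec\rho$. The hypothesis on $\sigma$ is invariant under dilation. Lemma 7 and (6) therefore give $f_1\ge pz_\sigma>pz_\rho>f_2$ everywhere, a contradiction. ∎

For $\lambda=2n$, we have $F=\sum_{j=0}^nc_jt^{2j}$ with $c_j=c_{n-j}$ and $c_0=1$. For $n=3$, the value of $c_1$ in Lemma 6 determines $F$. For $N=3$ and $n=5$, direct integration gives $F=((1+t)^{12}-(1-t)^{12})/(24t)$, so $c_1=55/3$ and $c_2=66$.

Put $u=r^2$ and $\nu_k=m_{2k}(\sigma)/m_0(\sigma)$. Beta integrals give $Z_\sigma=m_0(\sigma)\,uP(u)$, where

$$P(u)=\sum_{j=1}^nc_j\nu_{n-j}u^{j-1},\qquad \frac{\nu_{k+1}}{\nu_k}=\frac{k+N/2-p}{p+b-N/2-k-1}.$$

The differential inequality in Lemma 11 becomes

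$$Q(u):=\frac bpP(u)-(1+u)P'(u)\ge0 .$$

We evaluate $Q$ at the endpoint $p=1+N/\lambda$.

For $(N,\lambda)=(4,6)$, take $p=5/3$ and $b=4$. Then

$$P=u^2+\tfrac34u+\tfrac35,\qquad Q=\tfrac1{100}(40u^2-95u+69)>0 .$$

For $(N,\lambda)=(5,6)$, take $p=11/6$ and $b=4$. Then

$$P=u^2+\tfrac{54}{35}u+\tfrac{27}{14},\qquad Q=\tfrac1{385}(70u^2-68u+1026)>0 .$$

For $(N,\lambda)=(3,10)$, take $p=13/10$ and $b=51/5$. Then

$$P=u^4+\tfrac{11}{27}u^3+\tfrac{11}{50}u^2+\tfrac{121}{1750}u+\tfrac{242}{23625},$$

$$Q=\tfrac{50}{13}u^4-\tfrac{79}{39}u^3+\tfrac{187}{2925}u^2+\tfrac{759}{22750}u+\tfrac{2299}{204750}.$$

Each coefficient of this $Q$ strictly exceeds the corresponding coefficient of

$$(u-0.36)^2(3.84u^2+0.73u+0.086)=3.84u^4-2.0348u^3+0.058064u^2+0.032688u+0.0111456,$$

where the decimals are exact. So $Q>0$ on $[0,\infty)$.

In all three cases $Q$ has a positive leading coefficient, $2p<N$, and $2p+2b>\lambda p$. These properties and the positivity of $Q$ on $[0,\infty)$ persist when $p$ is increased slightly. By Lemma 11, $L(q)=0$ for some $q>q_0$. Hence $q_c>q_0$. ∎

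### (b) Large $\lambda$

Let $\lambda\ge8N$ and $0<\alpha\le1/2$. Then $1<p\le5/4$ and $N/2\le\beta<N$. Implicit constants depend only on $N$.

Dilate the minimizer so that $m_\lambda(\rho)=1$, and write $\rho=AV^{-p}$. By (2), $\Lambda>0$ and $I\le2/\alpha$. Lemma 6 and Minkowski's inequality give

$$r^\lambda\le V\le U\le(1+r)^\lambda .$$

*Upper bound for $1-M$.* We have

$$\frac2\alpha\ge\int V\rho\ge A\int(1+|x|)^{-N-\beta}\,dx,$$

so $A\lesssim1/\alpha$. Define $S$ by $S^\beta=2A|\mathbb S^{N-1}|/\beta$. Then

$$S^N\lesssim\alpha^{-1/(1-\alpha)}\lesssim\frac1\alpha,\qquad \int_{|y|>S}|y|^\lambda\rho\le A\int_{|y|>S}|y|^{-N-\beta}=\frac12 .$$

At least half of $m_\lambda$ therefore comes from $B_S$. Since $G$ is increasing, $V(r)\ge\frac12G(r/S)$. Hence

$$1-M\lesssim AS^N\int_0^\infty G(t)^{-p}t^{N-1}\,dt .$$

Put $t_0=c_1^{-1/2}\lesssim1/\lambda$. We have $G\ge(t/t_0)^2$ and $2p\le5/2<N$. So the integral over $(0,t_0)$ is $\lesssim\lambda^{-N}$.

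For $t\ge t_0$ we have $G\ge1$, and therefore

$$G^p\ge F/2\gtrsim(1+t/2)^\lambda .$$

The last bound comes from restricting the spherical mean to $\theta\cdot e\le-1/2$. The integral over $(t_0,\infty)$ is thus also $\lesssim\lambda^{-N}$. We conclude that

$$1-M\lesssim\alpha^{-2}\lambda^{-N}. \tag{13}$$

*Lower bound when $L=0$.* Now $\Lambda=1$, $V=U-1$ and $I=2/\alpha$. Splitting according to whether $V\le1$ gives

$$\frac2\alpha-1=\int V\rho\le1+A\int\min\{1,|x|^{-N-\beta}\}\,dx .$$

So $A\gtrsim1/\alpha$. Define $r_0$ by $U(r_0)=2$. Since $\rho\ge A$ on $B_{r_0}$,

$$Ar_0^N\lesssim1-M\le1. \tag{14}$$

Put $R=2\lambda r_0$. The function $U^{1/\lambda}$ is convex, $U(0)=1$, and $2^{1/\lambda}-1\ge1/(2\lambda)$. Hence

$$V(s)\ge\tfrac12U(s)\ge\tfrac12(1+s/R)^\lambda\qquad(s\ge r_0).$$

Recall that $\lambda p=\lambda+N+\beta$. For $r\ge2R$ we obtain

$$\frac{U(r)}{r^\lambda}\le\int\Big(1+\frac{|y|}{2R}\Big)^\lambda d\mu(y)\lesssim1+AR^N\int_0^\infty\Big(\frac{1+t/2}{1+t}\Big)^\lambda\frac{t^{N-1}\,dt}{(1+t)^{N+\beta}} .$$

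With $z=t/(1+t)$, and since $\beta>1$, the last integral equals

$$\int_0^1(1-z/2)^\lambda z^{N-1}(1-z)^{\beta-1}\,dz\le\int_0^\infty e^{-\lambda z/2}z^{N-1}\,dz\lesssim\lambda^{-N}.$$

By (14), $U(r)\lesssim r^\lambda$ for $r\ge2R$. Consequently

$$1=m_\lambda(\rho)\gtrsim A\int_{|y|>2R}|y|^{-N-\beta}\,dy\gtrsim AR^{-\beta}.$$

Thus $R^N\gtrsim\alpha^{-N/\beta}\ge1/\alpha$. Returning to (14), we find

$$1-M\gtrsim AR^N\lambda^{-N}\gtrsim\alpha^{-2}\lambda^{-N}. \tag{15}$$

*Conclusion.* If $L>0$, then $1-M=1$. Together with (13) and (15), this gives the two-sided estimate for $1-M$.

By (2), $L=0$ forces $\alpha>0$, so $0<\alpha_c\le1$. At $\alpha=\alpha_c/2$ we have $M=0$, and (13) gives $\alpha_c\lesssim\lambda^{-N/2}$. If $\alpha_c\le1/2$, then (15) at $\alpha=\alpha_c$ gives $\alpha_c\gtrsim\lambda^{-N/2}$. If $\alpha_c>1/2$, this lower bound is trivial. ∎

### (c) Large $N$

Put $n=\lambda/2>1$, not necessarily an integer. As $N\to\infty$, $\theta\cdot e\to0$ in probability. Hence $F(t)\to(1+t^2)^n$ in $C^2_{\rm loc}$.

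*Lower bound for $\alpha_c$.* By Lemma 5, $k$ is concave. It is also symmetric and homogeneous of degree one. So $k(u,v)\le F(1)(u+v)/2$, and $I\le F(1)m_\lambda$. By (2), $L=0$ forces $\alpha\ge2/F(1)$. (A no-condensation criterion of this type appears in [2].) Thus $\liminf\alpha_c\ge2^{1-n}$.

*Upper bound and limiting mass.* Fix $\alpha\in(2^{1-n},1)$. Then $p\to\infty$ and

$$a:=N/p\to a_\infty=\lambda/(2-\alpha).$$

Since $2^{1-n}>2-n$, we have $2<a_\infty<\lambda$. We show that $\rho$ concentrates near a sphere.

The functions $g$ converge in $C^1_{\rm loc}(0,\infty)$ to the function $g_\infty$ given by

$$\frac2{g_\infty(t)}=\int_0^1\Big(\frac{1+st^2}{1+t^2}\Big)^{n-1}ds .$$

This function has positive derivative and runs from $2$ to $\lambda$. Choose $t_1<t_2$ with $g_\infty(t_1)<a_\infty<g_\infty(t_2)$. Using convergence on $[t_1,t_2]$ and monotonicity of $g$ outside it, we find $\eta>0$ such that for all large $N$,

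$$(D-a)^2G=\big[(g-a)^2+Dg\big]G\ge\eta^2G\quad\text{on }(0,\infty).$$

After decreasing $\eta$, the functions $1$ and $r^\lambda$ satisfy the same inequality. So $V=L+Mr^\lambda+Z_\rho$ satisfies it too.

It follows that $\Phi(x)=e^{-ax}V(e^x)$ satisfies $\Phi''\ge\eta^2\Phi$ and $|\Phi'|\le\lambda\Phi$. It tends to infinity at both ends because $2<a<\lambda$. Dilate the minimizer so that the minimum of $\Phi$ is at $0$. Then

$$\cosh(\eta x)\le\Phi(x)/\Phi(0)\le e^{\lambda|x|}.$$

Let $m=1-M$. Under the probability density $\rho/m$, the variable $\log|y|$ has density proportional to $e^{Nx}V(e^x)^{-p}=\Phi^{-p}$. By the last display, that density is at most $\frac{p\lambda}2\cosh(\eta x)^{-p}$. Since $p\to\infty$, we get $|y|\to1$ in $L^\lambda(\rho/m)$. Therefore

$$m_\lambda=m\,(1+o(1)),\qquad I=\big(2^nm^2+2m(1-m)\big)(1+o(1)).$$

By (2),

$$\alpha\le\frac{2m_\lambda}I=\frac{1+o(1)}{1+m(2^{n-1}-1)},$$

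with equality if $M>0$. Since $\alpha>2^{1-n}$, the case $m=1$ is impossible for large $N$. So $M>0$, which proves $\limsup\alpha_c\le2^{1-n}$. Solving the equality for $m$ gives the stated limit. ∎

## References

1. J. A. Carrillo, R. C. Fetecau, H. Park, *Global minimizers for fast diffusion versus nonlocal interactions on negatively curved manifolds*, arXiv:2503.19154.
2. J. A. Carrillo, M. G. Delgadino, J. Dolbeault, R. L. Frank, F. Hoffmann, *Reverse Hardy–Littlewood–Sobolev inequalities*, J. Math. Pures Appl. 132 (2019), 133–165.
3. J. A. Carrillo, M. G. Delgadino, R. L. Frank, M. Lewin, *Fast diffusion leads to partial mass concentration in Keller–Segel type stationary solutions*, Math. Models Methods Appl. Sci. 32 (2022), 831–850.
4. R. C. Fetecau, H. Park, *Ground states and phase transitions for an aggregation model with fast diffusion on sphere*, arXiv:2512.18358.
5. J. Dou, M. Zhu, *Reversed Hardy–Littlewood–Sobolev inequality*, Int. Math. Res. Not. (2015).
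6. W. Beckner, *Functionals for multilinear fractional embedding*, Acta Math. Sin. (Engl. Ser.) 31 (2015).
7. Q. A. Ngô, V. H. Nguyen, *Sharp reversed Hardy–Littlewood–Sobolev inequality on $\mathbb R^n$*, Israel J. Math. 220 (2017).
8. O. Lopes, *Uniqueness and radial symmetry of minimizers for a nonlocal variational problem*, Commun. Pure Appl. Anal. 18 (2019).
9. H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991).
10. S. Karlin, *Total Positivity*, Vol. I, Stanford University Press, 1968.
11. H. Lu, *Uniqueness of extremizers and convergence of the Euler–Lagrange iteration for the critical Hardy–Littlewood–Sobolev inequality*, arXiv:2611.08222.
12. R. J. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997).
13. V. Calvez, J. A. Carrillo, F. Hoffmann, *Uniqueness of stationary states for singular Keller–Segel type models*, Nonlinear Anal. 205 (2021).
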